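\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Rings and nilpotent groups beyond $\omega$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the structure theorems of Myasnikov and Sohrabi for $\omega$-stable rings and nilpotent groups to a class of theories containing all stable, simple and rosy theories, and all theories without the strict order property. The main tool holds with no hypothesis: the largest ring of scalars of any ring is an inverse limit of interpretable commutative rings. We also classify the rings of characteristic zero, and the torsion-free nilpotent groups, that are stable of finite dp-rank.
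\end{abstract}

Keywords: Largest ring of scalars, Ring, Nilpotent group, Stability, Strict order property, dp-rank

\section{Introduction}

This paper describes the rings and nilpotent groups whose theories satisfy a weak chain condition. Its starting point is the work of Myasnikov and Sohrabi~\cite{MS}, which builds on Macintyre~\cite{Mac1,Mac2} and on Cherlin and Reineke~\cite{CR}. They proved that an $\omega$-stable ring of characteristic zero is a finite direct product of indecomposable algebras over algebraically closed fields and a $\Q$-algebra with zero multiplication. They characterized finite Morley rank by the finite dimensionality of the indecomposable factors. They then obtained parallel results for nilpotent groups, using Nesin's decomposition~\cite{N} to deal with torsion.

Outside $\omega$-stability less is known. The closest result is due to Gr\"unenwald and Haug~\cite{GH}. They showed that a stable torsion-free nilpotent group $G$ of class $c>1$ interprets an infinite field and that $G/Z_{c-1}(G)$ is divisible, and they classified some of these groups. Milliet~\cite{Mil} extended Nesin's decomposition to small groups, and Invitti~\cite{I} studied Lie rings in finite-dimensional theories.

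The proofs in~\cite{MS} interpret in a ring $R$ its largest ring of scalars $A(R)$, which was introduced by Myasnikov~\cite{M1,M2}. This uses a finite complete system, that is, a finite set with the same annihilator as $R$. It also uses the descending chain condition on definable subgroups. We have neither. For instance, the Heisenberg algebra of an infinite dimensional complex symplectic space does not have the strict order property (see~\cite{ChR}), but it has no finite complete system. Instead we attach an interpretable commutative ring to each finite subset of $R$ and recover $A(R)$ as their limit.

We now state the results. As in~\cite{MS}, a \emph{ring} is an abelian group with a biadditive product, and it has \emph{characteristic zero} if it is torsion-free. A \emph{scalar ring} is commutative, associative and unitary. We write $\Ann(R)$ for the two-sided annihilator of $R$ and $R^2$ for the subgroup generated by all products. Definitions and interpretations may use parameters.

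\begin{defn}
A complete theory has the \emph{principal chain condition (pcc)} if every scalar ring interpretable in one of its models satisfies the descending chain condition on principal ideals. A structure has the pcc if its theory does.
\end{defn}

The pcc passes to interpretable structures. It holds in every theory without the strict order property and in every rosy theory (Lemma~\ref{examples}). So it holds in stable, simple and o-minimal theories. Here is the main theorem.

\begin{thm}\label{main}
Let $R$ be a ring of characteristic zero with the pcc. Then $\Ann(R)=(\Ann(R)\cap R^2)\oplus R_0$ for some subgroup $R_0$, and
$$R/R_0\cong R_1\times\cdots\times R_n,$$
where each $R_i$ is a directly indecomposable algebra over a field $k_i$ of characteristic zero. Moreover:
\begin{enumerate}
\item $R$ is elementarily equivalent to $R_1\times\cdots\times R_n\times R_0$.
\item $R$ is isomorphic to this product if $\Ext(\Q,R_0)=0$. This is so if $\Ann(R)\leq R^2$, if $\Ann(R)$ is divisible, or if $R$ is $\aleph_1$-saturated.
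\item Each $k_i$ embeds in a field interpretable in $R$. If $R$ is superstable, or only strongly stable, each $k_i$ is algebraically closed.
\end{enumerate}
\end{thm}

\begin{rem}
If $R$ is $\omega$-stable then $\Ann(R)$ is divisible~\cite{Mac1}, and we recover \cite[Theorem 1.1]{MS}. Elementary equivalence in (1) cannot be replaced by isomorphism, even for superstable rings of finite $U$-rank (Example~\ref{nonsplit}). The pcc cannot be replaced by NIP, as the ring $\Z_p$ shows.
\end{rem}

The fields $k_i$ are canonical. They come from the next theorem, which holds in all characteristics and shows that the pcc is exactly the hypothesis needed to control $A(R)$.

\begin{thm}\label{scalars}
\begin{enumerate}
\item For every ring $R$, the ring $A(R)$ is the inverse limit of a directed system of scalar rings interpretable in $R$.
\item A complete theory has the pcc if and only if, for every ring $R$ interpretable in one of its models, $A(R)$ is a finite product of local rings with nilpotent maximal ideals.
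\end{enumerate}
\end{thm}

We call the residue fields of these local rings the \emph{residue fields of $R$}. They are the $k_i$ of Theorem~\ref{main}.

\begin{thm}\label{fields}
Let $k$ be a residue field of a ring $R$ with the pcc.
\begin{enumerate}
\item $k$ embeds in a field interpretable in $R$. Its image is type-definable if $R$ is a special model of cardinality $\beth_\delta$, with $\delta$ of uncountable cofinality.
\item Suppose $k$ is infinite. If all infinite fields of the same characteristic interpretable in $R$ are separably closed (respectively, algebraically closed), then so is $k$.
\end{enumerate}
In particular an infinite $k$ is algebraically closed if $R$ is strongly stable, and it is separably closed if $R$ is stable and $k$ has positive characteristic.
\end{thm}

One would like to replace ``strongly stable'' by ``stable'' in Theorem~\ref{main}(3). We do not prove this. A field $K$ satisfies $A(K)=K$, so by Theorem~\ref{fields} that statement, for the residue fields, is \emph{equivalent} to the stable fields conjecture in characteristic zero. That conjecture is open; see~\cite{CFTY}.

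For finite dimensionality, finite Morley rank can be weakened to finite burden. In the stable case this gives a complete classification.

\begin{thm}\label{burden}
Let $R$ be a ring of finite burden with the pcc whose residue fields are infinite. Then $R^2$ is definable, $A(R)$ is interpretable together with its actions on $R/\Ann(R)$ and $R^2$, and these modules have finite length. In particular, if $R$ has characteristic zero, each $k_i$ is interpretable and each $R_i$ is finite dimensional over $k_i$.
\end{thm}

\begin{thm}\label{dp}
A ring $R$ of characteristic zero is stable of finite dp-rank if and only if it has a subgroup $R_0\leq\Ann(R)$ such that
\begin{enumerate}
\item $R_0\cap R^2=0$, and $R_0/pR_0$ is finite for all but finitely many primes $p$;
\item $R/R_0$ is a finite product of finite dimensional algebras over algebraically closed fields of characteristic zero.
\end{enumerate}
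\end{thm}

Finally we turn to groups, where torsion is allowed. We write $G=D*C$ if $G=DC$ and $[D,C]=1$. A \emph{$k$-group} is a nilpotent group with exponents in $k$ in the sense of P.~Hall (see~\cite{W}).

\begin{thm}\label{groups}
Let $G$ be a nilpotent group with the pcc. Then $G=D*C$ for $\emptyset$-definable subgroups with $D\cap C=Z(G)$, where $D/Z(G)$ and $D'$ are torsion-free and divisible, while $C/Z(G)$ and $C'$ have finite exponent. If $G$ is torsion-free then $G=D$. Further, $Z(G)=(Z(G)\cap D')\times D_0$ for some subgroup $D_0$, and
$$D/D_0\cong D_1\times\cdots\times D_n,$$
where each $D_i$ is a directly indecomposable $k_i$-group over a field $k_i$ of characteristic zero. Moreover:
\begin{enumerate}
\item $D$ is elementarily equivalent to $D_1\times\cdots\times D_n\times D_0$, and isomorphic to it if $\Ext(\Q,D_0)=0$.
\item Each $k_i$ embeds in a field interpretable in $G$, and is algebraically closed if $G$ is strongly stable.
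\item If $G$ has finite burden, each $k_i$ is interpretable and $D_i$ is the group of $k_i$-points of a unipotent algebraic group.
\end{enumerate}
\end{thm}

\begin{thm}\label{dpgroups}
A torsion-free nilpotent group $G$ is stable of finite dp-rank if and only if it has a central subgroup $G_0$ such that
\begin{enumerate}
\item $G_0\cap G'=1$, and $G_0/G_0^p$ is finite for all but finitely many primes $p$;
\item $G/G_0$ is a finite product of unipotent algebraic groups over algebraically closed fields of characteristic zero.
\end{enumerate}
\end{thm}

Section~\ref{known:sec} lists the results we quote. Theorems~\ref{scalars} and~\ref{fields} are proved in Section~\ref{scalars:sec}, and Theorems~\ref{main}, \ref{burden} and~\ref{dp} in Section~\ref{algebras:sec}. Section~\ref{malcev:sec} gives a Mal'cev correspondence for groups that are divisible only modulo the centre. It is applied in Section~\ref{groups:sec} to prove Theorems~\ref{groups} and~\ref{dpgroups}.

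\section{Some known results on fields, groups and scalar rings}\label{known:sec}

A structure has \emph{burden at most $d$} if no elementary extension has an array of formulas $\varphi_i(x,b_{ij})$, $0\leq i\leq d$, $j<\omega$, in one variable $x$, with the following properties. Each row is $r$-inconsistent for some $r$, and every choice of one formula from each row is consistent. For stable structures burden equals dp-rank. Since dp-rank is subadditive~\cite{KOU}, being stable of finite dp-rank is preserved by interpretations and finite disjoint unions.

\begin{thm}\label{knownfields}
An infinite field is algebraically closed if it is superstable~\cite{CS}, stable of finite dp-rank~\cite{HP}, or strongly stable~\cite{JY}. An infinite stable field of positive characteristic is separably closed~\cite{CFTY}.
\end{thm}

The preprints~\cite{JY,CFTY} are used only for the assertions above about strongly stable structures and about stable rings with residue fields of positive characteristic.

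\begin{thm}\label{knownab}
Let $B$ be an abelian group.
\begin{enumerate}
\item If $B$ is divisible or $\aleph_1$-saturated, it is pure-injective, and so $\Ext(\Q,B)=0$ \cite[Chapter 2]{P}.
\item $B$ is stable. If $B$ is torsion-free, it has finite dp-rank if and only if $B/pB$ is finite for all but finitely many primes $p$ \cite{HP}.
\end{enumerate}
\end{thm}

\begin{thm}[Hensel, Cohen; see {\cite[Chapter VIII]{ZS}}]\label{cohen}
Let $\Lambda$ be a local scalar ring with nilpotent maximal ideal and residue field $k$. For monic $g\in\Lambda[T]$, each simple root of $g$ in $k$ lifts to a unique root in $\Lambda$. If $k$ has characteristic zero, some subfield of $\Lambda$ maps onto $k$.
\end{thm}

\begin{thm}[Mal'cev; see {\cite{W} and \cite[Chapters 9, 10]{K}}]\label{malcev}
\begin{enumerate}
\item The Baker--Campbell--Hausdorff product $xy=x+y+\frac12(x,y)+\cdots$ identifies the category of nilpotent Lie $\Q$-algebras with that of torsion-free divisible nilpotent groups. Here $x^n=nx$, and the derived subgroup of $L$ is $L^2$. A Lie algebra over a field $k\supseteq\Q$ gives a $k$-group, which is unipotent algebraic if the dimension is finite.
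\item In the free nilpotent Lie $\Q$-algebra of class $c$ on $X_1,\dots,X_m$, the $X_j$ freely generate a free nilpotent group of class $c$. Every element has a positive power in this group.
\item A nilpotent group with divisible abelianization is divisible. In a torsion-free nilpotent group roots are unique, and the quotient by the centre is torsion-free.
\end{enumerate}
\end{thm}

The next two lemmas are standard chain arguments; compare~\cite{CR} and the argument of Berline recalled in~\cite{DDT}.

\begin{lem}\label{examples}
Theories without the strict order property, and rosy theories, have the pcc.
\end{lem}
\begin{proof}
An infinite chain of principal ideals is an infinite chain of uniformly definable subgroups. Such a chain witnesses the strict order property, and it cannot occur in a rosy theory by \cite[Proposition 1.3]{EKP}.
\end{proof}

\begin{lem}\label{chain}
Let $\Lambda$ be a scalar ring in which every chain of principal ideals has at most $\ell$ strict inclusions, where $\ell\geq1$. Then $\Lambda$ has at most $\ell$ pairwise orthogonal nonzero idempotents. It is a finite product of local rings with nilpotent maximal ideals, and its nilradical $J$ satisfies $J^\ell=0$.
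\end{lem}
\begin{proof}
Orthogonal nonzero idempotents $e_1,\dots,e_m$ give a chain $0\subset e_1\Lambda\subset(e_1+e_2)\Lambda\subset\cdots$ with $m$ strict inclusions, so $m\leq\ell$. Hence $\Lambda$ is a finite product of rings without nontrivial idempotents. For $x$ in such a factor, $x^\ell=x^{2\ell}y$ for some $y$ in the factor. Then $x^\ell y$ is idempotent, so $x$ is a unit of the factor or $x^\ell=0$.

Let $x_1,\dots,x_\ell\in J$. One of the inclusions $\Lambda\supseteq x_1\Lambda\supseteq\cdots\supseteq x_1\cdots x_\ell\Lambda\supseteq0$ is an equality. If it is not the last, then $x_1\cdots x_j(1-x_{j+1}y)=0$ for some $j<\ell$ and some $y$, and $1-x_{j+1}y$ is a unit. In either case $x_1\cdots x_\ell=0$.
\end{proof}

\section{The largest ring of scalars}\label{scalars:sec}

In this section $R$ is an arbitrary ring. Put $M=R/\Ann(R)$ and $N=R^2$, and let $\eta:N\to M$ be the natural map. A product $xy$ depends only on the classes of $x$ and $y$ in $M$, so we allow elements of $M$ as factors. The zero ring counts as a scalar ring and as an empty product.

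\subsection{The ring $A(R)$}

Let $A=A(R)$ be the set of additive endomorphisms $\alpha$ of $N$ such that:
\begin{itemize}
\item[(A1)] for every $a\in R$ there is $b\in R$ with $\alpha(ay)=by$ and $\alpha(ya)=yb$ for all $y\in R$;
\item[(A2)] $\alpha(zy)=\alpha(z)y$ and $\alpha(yz)=y\alpha(z)$ for all $z\in N$ and $y\in R$.
\end{itemize}
The class of $b$ in $M$ is unique, and we denote it by $\alpha a$. Thus $A$ is a subring of $\End(N)$ acting faithfully on $M$, and
$$(\alpha x)y=\alpha(xy)=x(\alpha y).$$
It is commutative, since $\alpha\beta(xy)=(\beta x)(\alpha y)=\beta\alpha(xy)$. Given (A1), condition (A2) says that $\eta$ commutes with $\alpha$.

Conversely, suppose a scalar ring acts on $M$ and $N$, making the product bilinear and $\eta$ linear. Then it acts through elements of $A$. So $A$ is the largest ring of scalars of~\cite{M2,MS}. If $R$ is itself a scalar ring then $A(R)=R$, by (A2) with $z=1$.

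\subsection{Scalars attached to finite sets}

For $a\in R$ consider the definable subgroup $N_a=aR+Ra$ of $N$. Let $\Phi_a$ be the set of $\varphi\in\End(N_a)$ for which some $b\in R$ satisfies
\begin{equation}\label{phi}
\varphi(ay)=by\quad\text{and}\quad\varphi(ya)=yb\qquad\text{for all }y\in R.
\end{equation}
This is an additive group containing the identity map. It need not be closed under composition, so we pass to
$$\Gamma_a=\{\varphi\in\Phi_a:\ \varphi\psi=\psi\varphi\in\Phi_a\text{ for all }\psi\in\Phi_a\}.$$

\begin{lem}\label{gamma}
$\Gamma_a$ is a scalar ring. It is interpretable in $R$ together with its action on $N_a$, uniformly in $a$. Restriction to $N_a$ is a unitary homomorphism $A\to\Gamma_a$.
\end{lem}
\begin{proof}
Clearly $\Gamma_a$ is an additive group containing $1$, and its elements commute. Let $\varphi,\varphi'\in\Gamma_a$ and $\psi\in\Phi_a$. Then $\varphi\varphi'\in\Phi_a$, it commutes with $\psi$, and $(\varphi\varphi')\psi=\varphi(\varphi'\psi)\in\Phi_a$. So $\Gamma_a$ is a scalar ring.

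An element $b$ occurs in \eqref{phi} exactly when
$$\{(ay+y'a,\ by+y'b):y,y'\in R\}$$
is the graph of a map $N_a\to N_a$. This is a first-order condition on $(a,b)$. Two such elements give the same map exactly when they agree modulo $\Ann(R)$. Hence $\Phi_a$ and its action are uniformly interpretable, and so are $\Gamma_a$ and its operations.

Let $\alpha\in A$. Since $\alpha(ay)=a(\alpha y)$ and $\alpha(ya)=(\alpha y)a$, the map $\alpha$ preserves $N_a$. By (A1) its restriction lies in $\Phi_a$. Let $\psi\in\Phi_a$ be given by $b$. Then
$$\psi\alpha(ay)=\psi(a(\alpha y))=b(\alpha y)=\alpha(by)=\alpha\psi(ay),$$
and this element equals $(\alpha b)y$. In the same way $\psi\alpha(ya)=\alpha\psi(ya)=y(\alpha b)$. So $\alpha\psi=\psi\alpha\in\Phi_a$.
\end{proof}

For a finite set $E\subseteq R$ put $N_E=\sum_{a\in E}N_a$. Let $\Lambda_E$ be the set of $\varphi\in\End(N_E)$ such that, for every $a\in E$,
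\begin{itemize}
\item[(i)] $\varphi$ preserves $N_a$, and $\varphi|_{N_a}\in\Gamma_a$;
\item[(ii)] $\varphi(za)=\varphi(z)a$ and $\varphi(az)=a\varphi(z)$ for all $z\in N_E$.
\end{itemize}
Condition (ii) makes sense because $za,az\in N_a$. It says that $\varphi$ commutes with two fixed endomorphisms of $N_E$. So $\Lambda_E$ is a unitary subring of $\End(N_E)$.

Restriction embeds $\Lambda_E$ in $\prod_{a\in E}\Gamma_a$. The image consists of the tuples $(\varphi_a)$ for which $\sum z_a\mapsto\sum\varphi_a(z_a)$, with $z_a\in N_a$, is well defined and satisfies (ii). This is a definable set. Hence $\Lambda_E$ is a scalar ring, interpretable together with its action on $N_E$. For $E\subseteq F$, restriction is a unitary homomorphism $\Lambda_F\to\Lambda_E$.

\begin{proof}[Proof of Theorem~\ref{scalars}(1)]
We show that $A=\varprojlim_E\Lambda_E$. By Lemma~\ref{gamma} and (A2), each $\alpha\in A$ restricts to a compatible family of elements of the $\Lambda_E$. Conversely, $N$ is the directed union of the $N_E$, so a compatible family defines a unique endomorphism of $N$. It satisfies (A1) by (i) and (A2) by (ii).
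\end{proof}

\begin{rem}
The limit cannot be avoided. The direct sum of $\aleph_0$ copies of $\Q$ is countable, while its largest ring of scalars $\Q^\omega$ is not.
\end{rem}

\subsection{A structure theorem for $A(R)$}

\begin{prop}\label{local}
Suppose $R$ has the pcc. There is $\ell\geq1$ such that each of the rings $\Gamma_a$, $\Lambda_E$ and $A$ is a finite product of local rings with nilpotent maximal ideals, and has nilradical $J$ with $J^\ell=0$.
\end{prop}
\begin{proof}
The $\Gamma_a$ are uniformly interpretable. If they had arbitrarily long chains of principal ideals, compactness would give an element $a$ of an elementary extension with an infinite descending chain in $\Gamma_a$. So Lemma~\ref{chain} applies to all $\Gamma_a$ with one bound $\ell$. By compactness it also applies to each $\Lambda_E$, with some bound. The rings $\Lambda_E$ and $A$ embed in products of the $\Gamma_a$, so their nilradicals satisfy $J^\ell=0$.

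Let $e_1,\dots,e_m$ be orthogonal nonzero idempotents of $A$. Choose $a\in R$ whose class in $M$ is a sum of nonzero elements, one from each $e_jM$. Then $e_ja\neq0$, so $e_j$ is nonzero on $aR$ or on $Ra$. The $e_j$ therefore remain nonzero in $\Gamma_a$, and $m\leq\ell$. It follows that $A=A_1\times\cdots\times A_n$, where no $A_i$ has a nontrivial idempotent.

Let $\alpha\in A_i$. In each $\Lambda_E$ there is exactly one pair $(e,\beta)$ with
\begin{equation}\label{drazin}
e^2=e,\qquad e\beta=\beta,\qquad\alpha\beta=e,\qquad(\alpha(1-e))^\ell=0.
\end{equation}
Indeed, it must be $(1,\alpha^{-1})$ in a local factor where $\alpha$ is a unit, and $(0,0)$ in one where $\alpha$ is nilpotent. By uniqueness these pairs are compatible with restriction, so they give a solution of \eqref{drazin} in $A$. Now $e=\alpha\beta\in A_i$, so $e$ is $0$ or the unit of $A_i$. Accordingly $\alpha$ is nilpotent or invertible in $A_i$. Hence $A_i$ is local and its maximal ideal is nilpotent.
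\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalars}(2)]
One direction is Proposition~\ref{local}. For the other, let $\Lambda$ be an interpretable scalar ring. Then $\Lambda=A(\Lambda)$ is a finite product of local rings with nilpotent maximal ideals. In a local ring with maximal ideal $J$, a strict inclusion $y\Lambda\subset x\Lambda$ forces $y\in xJ$. So each factor, and hence $\Lambda$, has the descending chain condition on principal ideals.
\end{proof}

When $R$ has the pcc we write $A=A_1\times\cdots\times A_n$ with $A_i$ local. We denote the unit of $A_i$ by $e_i$ and its residue field by $k_i$.

\begin{cor}\label{divbound}
Suppose $R$ has the pcc. Then $mM$ and $mN$ are $\Q$-vector spaces for some $m\geq1$. If $R$ has characteristic zero, or if $M$ is divisible, all $k_i$ have characteristic zero.
\end{cor}
\begin{proof}
If $k_i$ has characteristic zero then $A_i$ is a $\Q$-algebra. Otherwise some positive integer kills $A_i$. Choose $m$ killing all factors of the second kind. Such a factor gives nonzero direct summands $e_iN$ of $N$ and $e_iM$ of $M$ of finite exponent. This is impossible if $N$ is torsion-free or $M$ is divisible.
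\end{proof}

\subsection{The residue fields}

\begin{proof}[Proof of Theorem~\ref{fields}]
Let $k=k_i$. The maximal ideal of $A_i$ is its only prime ideal. So every unitary homomorphism from $A_i$ to a field induces an embedding of $k$.

(1) Choose $a\in R$ whose class is a nonzero element of $e_iM$. Then $\Gamma_a\neq0$, and $A\to\Gamma_a$ factors through $A_i$. By Proposition~\ref{local} the maximal ideals of $\Gamma_a$ are definable. Hence any residue field $K$ of $\Gamma_a$ is interpretable, and $k$ embeds in $K$.

Now let $R$ be special of cardinality $\beth_\delta$. Let $g$ be a new function symbol. Let $\Sigma$ consist of the universal closures of
$$g(x)y=xg(y),\qquad g(xy)z=(g(x)y)z,\qquad zg(xy)=z(g(x)y),$$
$$\textstyle\sum_{j\leq r}x_jy_j=0\ \rightarrow\ \sum_{j\leq r}g(x_j)y_j=0\qquad(r\geq1).$$
A function $g:R\to R$ satisfies $\Sigma$ exactly when it lifts the action of some $\alpha\in A$ on $M$; put $\alpha(\sum x_jy_j)=\sum g(x_j)y_j$. Let $B$ be the set of values $g(a)$ of such functions.

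Suppose $\mathrm{Th}(R,a,b)\cup\Sigma\cup\{g(a)=b\}$ is consistent. Then it has a special model of cardinality $\beth_\delta$. By uniqueness of special models \cite[Section 5.1]{CK}, the reduct of that model is isomorphic to $(R,a,b)$, so $b\in B$. Thus $b\in B$ if and only if $(a,b)$ satisfies all ring formulas that follow from $\Sigma\cup\{g(x)=y\}$. So $B$ is type-definable. The copy of $k$ in $K$ is the image of $B$ under a definable map. It is type-definable because $R$ is $\aleph_1$-saturated.

(2) We have $A_i=\varprojlim e_i\Lambda_E$. The residue fields of $e_i\Lambda_E$ are interpretable and contain copies of $k$, so the hypothesis applies to them.

Let $h\in A_i[T]$ be monic of positive degree, with separable image in $k[T]$. By Theorem~\ref{cohen}, $h$ has exactly $\deg h$ roots in each local factor of $e_i\Lambda_E$. So its roots in $e_i\Lambda_E$ form a finite nonempty set. A directed inverse limit of finite nonempty sets is nonempty. Hence $h$ has a root in $A_i$, and $k$ is separably closed.

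It remains to show that $k$ is perfect if it has characteristic $p>0$ and the residue fields of all $e_i\Lambda_E$ are perfect. The nilradical $J$ of $e_i\Lambda_E$ contains $p$, and $J^\ell=0$. Therefore $x\equiv y\pmod J$ implies $x^{p^\ell}=y^{p^\ell}$. Let $\alpha\in A_i$. Take $x_E\in e_i\Lambda_E$ with $x_E^{p^{\ell+1}}\equiv\alpha\pmod J$; it is unique modulo $J$. The elements $x_E^{p^\ell}$ do not depend on the choices, so they are compatible and define some $\gamma\in A_i$. Then $(\gamma^p-\alpha)^\ell=0$, as required.

The last assertion follows from (2) and Theorem~\ref{knownfields}.
\end{proof}

\section{Algebras with the principal chain condition}\label{algebras:sec}

\subsection{Splitting off the addition}

Following~\cite{M2,MS}, call a complement of $\Ann(R)\cap R^2$ in $\Ann(R)$ an \emph{addition} of $R$. An addition need not be a direct factor of $R$. The next lemma shows that for our rings it becomes one in an ultrapower.

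\begin{lem}\label{split}
Let $R$ be a ring and $R_0\leq\Ann(R)$. Suppose $R_0\cap R^2=0$ and $R/R_0$ is a $\Q$-algebra. Then $R\equiv R/R_0\times R_0$, and the two rings are isomorphic if $\Ext(\Q,R_0)=0$.

The same holds for a nilpotent group $G$ and a central subgroup $G_0$ such that $G_0\cap G'=1$ and $G/G_0$ is torsion-free and divisible.
\end{lem}
\begin{proof}
There is an exact sequence of abelian groups
$$0\to R_0\to R/R^2\to R/(R_0+R^2)\to0,$$
whose last term is a $\Q$-vector space. If $\Ext(\Q,R_0)=0$ it splits. We then get an additive retraction $r:R\to R_0$ vanishing on $R^2$, and $x\mapsto(x+R_0,r(x))$ is a ring isomorphism.

In general take the ultrapower $(R^*,R_0^*)$ by a nonprincipal ultrafilter on $\omega$. The hypotheses are expressed by first-order sentences about the pair, so they still hold. Also $\Ext(\Q,R_0^*)=0$ by Theorem~\ref{knownab}. Hence $R^*\cong(R/R_0\times R_0)^*$.

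For groups use $G/G'$ in place of $R/R^2$. The group $G/G_0G'$ is a $\Q$-vector space by Theorem~\ref{malcev}(1).
\end{proof}

\subsection{The characteristic zero case}

The construction of the module structure below follows the treatment of foundations in~\cite{M2,MS}.

\begin{prop}\label{decomp}
Let $R$ be a ring with the pcc whose residue fields $k_1,\dots,k_n$ have characteristic zero. Then $R$ has an addition $R_0$, and $R/R_0\cong R_1\times\cdots\times R_n$ with each $R_i$ a directly indecomposable $k_i$-algebra. If $M$ and $N$ have finite length over $A$, each $R_i$ is finite dimensional.
\end{prop}
\begin{proof}
By Theorem~\ref{cohen} we may regard $k=k_1\times\cdots\times k_n$ as a subring of $A$. The group $\Delta=\Ann(R)\cap N=\ker\eta$ is a $k$-module, so it is divisible. Hence an addition $R_0$ exists.

Put $\bar R=R/R_0$ and identify $N$ with its image $\bar R^2$. An element $x\in R$ annihilates $\bar R$ only if $xR+Rx\subseteq R_0\cap N=0$. So $\Ann(\bar R)=\Delta$, $\bar R/\Delta=M$ and $A(\bar R)=A$. As an extension of $\Q$-vector spaces, $\bar R$ is a $\Q$-vector space.

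The ring $k$ is semisimple, so $M=\eta(N)\oplus W$ for a $k$-submodule $W$. Let $s:W\to\bar R$ be a $\Q$-linear section of the projection. Since $\Delta\leq N$, we have $\bar R=N\oplus s(W)$. Give $\bar R$ the $k$-module structure of $N\oplus W$. Then $\bar R\to M$ and $N\to\bar R$ are $k$-linear. The product of $\bar R$ factors through the $k$-bilinear map $M\times M\to N$. So $\bar R$ is a $k$-algebra, and it is the product of the $k_i$-algebras $R_i=e_i\bar R$.

Suppose $R_i=S\times T$ with $S,T\neq0$. If $T^2=0$, then $T\leq\Ann(R_i)=e_i\Delta\leq R_i^2=S^2$, which is absurd. So $T^2\neq0$, and likewise $S^2\neq0$. The projections of $N$ onto $S^2$ and $T^2$ satisfy (A1) and (A2) for $\bar R$. They are nonzero orthogonal idempotents with sum $e_i$. This contradicts the locality of $A_i$.

Finally, $\dim_{k_i}R_i$ is the sum of the lengths of $e_iM$ and $e_i\Delta$ over $A_i$.
\end{proof}

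\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{divbound}, Proposition~\ref{decomp} applies and gives the decomposition. Statements (1) and (2) follow from Lemma~\ref{split} and Theorem~\ref{knownab}(1), since $R_0$ is a direct summand of the definable group $\Ann(R)$. Statement (3) is part of Theorem~\ref{fields}.
\end{proof}

\begin{exmp}\label{nonsplit}
Let $B=\prod_p\Z_p$, with $\Z$ embedded diagonally. The group $B/\Z$ is a $\Q$-vector space of dimension $2^{\aleph_0}$. So there is an additive surjection $(u,v):B\to\C^2$ with kernel $\Z$. Define a product on $R=B\oplus\C$ by
$$(b,z)(b',z')=(0,\,u(b)v(b')).$$
Then $R^2=\C$ and $\Ann(R)=\Z\oplus\C$. The ring $R/\Z$ is the algebra $U$ of strictly upper triangular complex $3\times3$ matrices. By Lemma~\ref{split}, $R\equiv U\times\Z$, with zero multiplication on $\Z$. Hence $R$ is superstable of finite $U$-rank.

However, $B$ has no nonzero divisible subgroup, so every divisible subgroup of $R$ lies in $\Ann(R)$. Thus $R$ is not the product of a $\Q$-algebra and a ring with zero multiplication. For the same reason the torsion-free nilpotent group defined on $R$ by $x\circ y=x+y+xy$ is not the product of a divisible group and an abelian group.
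\end{exmp}

\subsection{Algebras of finite burden}

\begin{lem}\label{length}
Let $R$ have burden at most $d$. Let $\Lambda$ be an interpretable scalar ring whose nilradical $J$ satisfies $J^\ell=0$, with $\Lambda/J$ a finite product of infinite fields. Suppose $\Lambda$ acts definably on a quotient $V$ of two definable additive subgroups of $R$. Then $\len_\Lambda V\leq\ell d$.
\end{lem}
\begin{proof}
The ideal $J$ is definable, and so are the submodules $V_j=\{v:J^jv=0\}$. We have $V_0=0$ and $V_\ell=V$, and each $V_{j+1}/V_j$ is semisimple.

Suppose one of these quotients contains a direct sum $S_0\oplus\cdots\oplus S_d$ of simple modules. Each $S_i$ is cyclic, hence definable, and it is infinite. Let $\varphi_i(x,y)$ say that $x\in R$ represents an element of this sum whose $i$-th coordinate is represented by $y$. Letting $y$ run through representatives of distinct elements of $S_i$ gives an array that contradicts the bound on the burden. So each quotient has length at most $d$.
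\end{proof}

\begin{proof}[Proof of Theorem~\ref{burden}]
Let $d$ bound the burden and take $\ell$ from Proposition~\ref{local}. Every residue field of $\Lambda_E$ contains some $k_i$, so it is infinite. By Lemma~\ref{length}, the number $\lambda(E)=\len_{\Lambda_E}N_E$ is at most $\ell d$. For $E\subseteq F$, every $\Lambda_E$-submodule of $N_E$ is a $\Lambda_F$-submodule, so
$$\lambda(E)\leq\len_{\Lambda_F}N_E\leq\lambda(F).$$
Fix $E$ with $\lambda(E)$ maximal. Then $N_F=N_E$ for all $F\supseteq E$. Thus $N=N_E$ is definable. The $\Lambda_F$ with $F\supseteq E$ form a decreasing directed family of subrings of $\End(N)$, and their intersection is $A$.

Let $E\subseteq F\subseteq F'$. Since $\lambda(F)=\lambda(F')$, the composition factors of $N$ over $\Lambda_F$ remain simple over $\Lambda_{F'}$. Every simple $\Lambda_F$-module occurs among them, because $N$ is faithful and $\Lambda_F$ is a finite product of local rings. So a $\Lambda_F$-module of finite length has the same length over $\Lambda_{F'}$. This applies to $\Lambda_F$ itself, which embeds in a finite power of $N$ by evaluation at a set of generators. If $\Lambda_{F'}\neq\Lambda_F$, we obtain
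$$\len_{\Lambda_{F'}}\Lambda_{F'}<\len_{\Lambda_{F'}}\Lambda_F=\len_{\Lambda_F}\Lambda_F.$$
Choose $F\supseteq E$ for which the last number is least. Then $\Lambda_{F'}=\Lambda_F$ for all $F'\supseteq F$, so $A=\Lambda_F$.

Hence $A$, its action on $N$ and its residue fields are interpretable. Its action on $M$ is defined by (A1), and $M$ has finite length by Lemma~\ref{length}. The last assertion follows from Proposition~\ref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dp}]
Suppose $R$ is stable of finite dp-rank, and apply Theorems~\ref{main} and~\ref{burden}. The fields $k_i$ and the group $R_0\cong\Ann(R)/(\Ann(R)\cap R^2)$ are interpretable, so they are stable of finite dp-rank. Theorems~\ref{knownfields} and~\ref{knownab}(2) give the two conditions.

Conversely, the conditions imply $R\equiv R/R_0\times R_0$ by Lemma~\ref{split}. Using structure constants, this product is interpretable in the disjoint union of finitely many algebraically closed fields and the abelian group $R_0$. Each of these is stable of finite dp-rank, and therefore so is $R$.
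\end{proof}

\section{The Mal'cev correspondence modulo the centre}\label{malcev:sec}

The groups we meet need not be divisible or torsion-free, so Theorem~\ref{malcev} does not apply to them directly. The inverse Baker--Campbell--Hausdorff formulas, however, need roots only modulo the centre.

\begin{prop}\label{lie}
Let $D$ be a nilpotent group with centre $Z$, and suppose $D/Z$ is torsion-free and divisible. There is a Lie ring $L$ on the set $D$, definable in the group $D$, such that:
\begin{enumerate}
\item $nx=x^n$ and $x+z=xz$ for all $n\in\Z$, $x\in D$ and $z\in Z$;
\item $L^2=D'$ and $\Ann(L)=Z$;
\item if $L^2$ is a $\Q$-vector space, then $L$ is nilpotent and the group law is $xy=x+y+\frac12(x,y)+\cdots$, with the higher terms computed in $L^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D$ have class at most $c$. Embed $Z$ in a divisible abelian group $\hat Z$, and let $\hat D=D\hat Z$ be the central product over $Z$. Then $\hat D$ is divisible, $\hat D'=D'$ and $\hat D/\hat Z=D/Z$.

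Let $F_m$ be the free nilpotent Lie $\Q$-algebra of class $c$ on $X_1,\dots,X_m$, regarded also as a group. The subgroup $F_m(n)$ generated by the $X_j/n$ is free nilpotent on these elements. The directed union of the $F_m(n)$ has divisible abelianization, so it is divisible. By Theorem~\ref{malcev} it equals $F_m$. Consequently, by choosing compatible roots, any $x_1,\dots,x_m\in\hat D$ can be made the images of $X_1,\dots,X_m$ under a group homomorphism $\pi:F_m\to\hat D$.

Also $F_2^2=F_2'=\bigcup_nF_2(n)'$. So there are $n\geq1$ and words $\sigma,\beta$ in the derived subgroup of the free group of rank two such that
\begin{equation}\label{inverse}
a+b=ab\,\sigma(a/n,b/n),\qquad(a,b)=\beta(a/n,b/n)
\end{equation}
for $a=X_1$ and $b=X_2$. By freeness these identities hold for all $a,b\in F_m$.

For $x,y\in\hat D$ choose $x',y'$ with $(x')^n\equiv x$ and $(y')^n\equiv y$ modulo $\hat Z$. Define
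$$x+y=xy\,\sigma(x',y'),\qquad(x,y)=\beta(x',y').$$
The elements $x',y'$ are unique modulo $\hat Z$, and central factors do not affect $\sigma$ or $\beta$. So the operations are well defined. By \eqref{inverse}, every group homomorphism $\pi:F_m\to\hat D$ preserves them. Any finite subset of $\hat D$ lies in the image of such a $\pi$. Hence $\hat D$ is a Lie ring, nilpotent of class at most $c$, in which integer multiples are powers.

For $x,y\in D$ we may choose $x',y'\in D$. So $D$ is a subring $L$, definable in the group $D$. For $z\in\hat Z$ we may take $z'=1$, which gives $x+z=xz$ and $(x,z)=0$. This proves (1) and $Z\leq\Ann(L)$. It also shows that $\hat D$ and $D$ have the same brackets.

Both $L^2$ and $D'$ are the union of the sets $\pi(F_m^2)=\pi(F_m')$, so they are equal. Let $z\in\Ann(L)$ and $y\in D$, and choose $\pi:F_2\to\hat D$ with $X_1\mapsto z$ and $X_2\mapsto y$. The kernel of $\pi$ is an ideal of the ring $F_2$ containing the $\Q$-subspace $(X_1,F_2)$. This subspace generates $F_2^2=F_2'$ as an ideal. So $[z,y]=1$, and (2) follows.

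If $L^2$ is a $\Q$-vector space, the additive map $\pi:F_2^2\to L^2$ is $\Q$-linear. Applying $\pi$ to the formula for $X_1X_2$ gives (3).
\end{proof}

\section{Nilpotent groups}\label{groups:sec}

\subsection{Nilpotent groups with the principal chain condition}

We first prove the counterpart of Nesin's decomposition~\cite{N}. It has to be taken modulo the centre, since every abelian group is stable.

\begin{lem}\label{nesin}
Let $G$ be a nilpotent group with the pcc. Then $G/Z(G)=P\times T$, where $P$ and $T$ are $\emptyset$-definable, $P$ is torsion-free and divisible, and $T$ has finite exponent.
\end{lem}
\begin{proof}
Let $1=Z_0\leq Z_1\leq\cdots\leq Z_c=G$ be the upper central series, and put $Y_i=Z_{i+1}/Z_i$. Fix $1\leq i<c$. Commutation gives a bimultiplicative map $G\times Y_i\to Y_{i-1}$ with trivial right kernel. Let $X$ be the quotient of $G$ by the left kernel; it is abelian.

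The ring $S=X\oplus Y_i\oplus Y_{i-1}$ with product
$$(x,y,w)(x',y',w')=(0,0,[x,y'])$$
is interpretable in $G$, and $S/\Ann(S)=X\oplus Y_i$. By Corollary~\ref{divbound}, $m_iY_i$ is a $\Q$-vector space for some $m_i\geq1$. So $m_i$ kills the torsion of $Y_i$, and it kills $Y_i/nY_i$ for every $n\geq1$.

Put $H=G/Z(G)$ and $m=m_1\cdots m_{c-1}$. Write $H^n$ for the subgroup generated by $n$-th powers. The group $H$ has a central series with factors $Y_1,\dots,Y_{c-1}$. Hence its torsion subgroup $T$, and each quotient $H/H^n$, have exponent dividing $m$.

Let $P=H^m$. For all $n$ we get $P\leq H^{mn}\leq P^n$. So $P/P'$ is divisible, and $P$ is divisible by Theorem~\ref{malcev}(3). An element of $P\cap T$ is the $m$-th power of a torsion element, so $P\cap T=1$. For $h\in H$, let $x$ be the unique $m$-th root of $h^m$ in $P$. By uniqueness $x$ commutes with $h$, so $x^{-1}h\in T$. Thus $H=P\times T$. Finally, $P$ is the set of $m$-th powers and $T$ is defined by $h^m=1$.
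\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Let $D$ and $C$ be the preimages in $G$ of the groups $P$ and $T$ of Lemma~\ref{nesin}. Then $G=DC$ and $D\cap C=Z(G)$. Commutation induces a bimultiplicative map $P\times T\to Z(G)$. It is trivial, because $P$ is divisible and $T$ has finite exponent. So $G=D*C$ and $Z(D)=Z(G)$.

Each lower central factor of $C$ after the first is a quotient of a tensor power of $T/T'$. Hence $C'$ has finite exponent. If $G$ is torsion-free then so is $G/Z(G)$, and $G=D$.

Let $L$ be the Lie ring of $D$ given by Proposition~\ref{lie}. It is definable in $G$, so it has the pcc, and $L/\Ann(L)$ is divisible. By Corollary~\ref{divbound} its residue fields $k_i$ have characteristic zero, and $L^2$ is a $\Q$-vector space. So $D'$ is torsion-free and divisible, and Proposition~\ref{lie}(3) applies.

By Proposition~\ref{decomp}, $L$ has an addition $D_0$, and $L/D_0\cong L_1\times\cdots\times L_n$ with each $L_i$ a directly indecomposable nilpotent Lie $k_i$-algebra. By Proposition~\ref{lie}, $Z(G)=(Z(G)\cap D')\times D_0$, and $D/D_0$ is the group attached to $L/D_0$. It is therefore the product of the $k_i$-groups $D_i$ attached to the $L_i$. Direct factors of $D_i$ are torsion-free and divisible, so $D_i$ is directly indecomposable by Theorem~\ref{malcev}(1).

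Statement (1) follows from Lemma~\ref{split}, and (2) from Theorem~\ref{fields} applied to $L$. If $G$ has finite burden then so does $L$. Theorem~\ref{burden} and Proposition~\ref{decomp} then show that $k_i$ is interpretable and $L_i$ is finite dimensional. This gives (3).
\end{proof}

\subsection{Nilpotent groups of finite dp-rank}

\begin{proof}[Proof of Theorem~\ref{dpgroups}]
Suppose $G$ is stable of finite dp-rank. In Theorem~\ref{groups} we have $G=D$; put $G_0=D_0$. The subgroup $G'=L^2$ is definable by Theorem~\ref{burden}. So $G_0\cong Z(G)/(Z(G)\cap G')$ is interpretable, as are the $k_i$. The two conditions follow from Theorems~\ref{groups}(3), \ref{knownfields} and~\ref{knownab}(2).

Conversely, the conditions give $G\equiv G/G_0\times G_0$ by Lemma~\ref{split}. This group is interpretable in the disjoint union of finitely many algebraically closed fields and the abelian group $G_0$. Hence $G$ is stable of finite dp-rank.
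\end{proof}

\end{document}
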